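\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\Cp}{\mathcal C_\varphi}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Bayart--Brevig compactness theorem]
{A short proof of the Bayart--Brevig compactness theorem
on the $H^2$ space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33. Secondary 30B50, 30H10.}

\begin{abstract}
Bayart and Brevig proved that a Dirichlet polynomial symbol of complex
dimension at least two induces a compact composition operator on $\HH$ if its
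degree is at most two, or if all its boundary indices are at least two. We give
a short proof of this theorem and of its optimality. Compactness is obtained by
slicing the torus into circles and applying dominated convergence. The
quadratic case reduces to comparing degrees in an identity $F^3=G^2$ between
trigonometric polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Gordon and Hedenmalm \cite{GH99} determined which maps $\varphi$ give a bounded
composition operator $\Cp f=f\circ\varphi$ on the Hilbert space
\[
\HH=\left\{f(s)=\sum_{n=1}^\infty a_nn^{-s}\,:\,
\|f\|^2=\sum_{n=1}^\infty|a_n|^2<\infty\right\}.
\]
Only their symbols of characteristic zero will occur here. Write $\CC_\theta$
for the half-plane $\re s>\theta$.

\begin{defn}
The class $\mathcal G_0$ consists of the Dirichlet series which converge
uniformly in $\CC_\varepsilon$ for every $\varepsilon>0$ and map $\CC_0$ into
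$\CC_{1/2}$. A symbol $\varphi\in\mathcal G_0$ has \emph{unrestricted range} if
$\inf_{\CC_0}\re\varphi=1/2$, and \emph{restricted range} otherwise.
\end{defn}

By \cite[Thm.~B]{GH99}, the operator $\Cp$ is bounded on $\HH$ for every
$\varphi\in\mathcal G_0$. Our subject is its compactness when $\varphi$ is a
non-constant Dirichlet polynomial,
\begin{equation}\label{eq:symbol}
\varphi(s)=c_1+\sum_{n\in\Lambda}c_nn^{-s},
\end{equation}
where $\Lambda\subset\{2,3,\ldots\}$ is finite and non-empty, and $c_n\neq0$
for $n\in\Lambda$.

Call the integers $q_1,\ldots,q_d\geq2$ \emph{independent} if their logarithms
are linearly independent over $\mathbb Q$. The compactness problem for
independent $\Lambda$ was solved by Bayart \cite{Ba03} and by Finet,
Queff\'elec and Volberg \cite{FQV04}. Bayart and Brevig extended the solution
to all symbols with separated variables.

\begin{thm}[{\cite[Thm.~2]{BB17}}]\label{thm:separated}
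Let $\varphi(s)=\sum_{j=1}^dP_j(q_j^{-s})$ belong to $\mathcal G_0$, where the
$q_j$ are independent and the $P_j$ are non-constant polynomials. Then $\Cp$
fails to be compact precisely when $d=1$ and the range of $\varphi$ is
unrestricted.
\end{thm}

Their main theorem allows mixed terms, and is formulated on the polydisc.

\begin{defn}
Let $\varphi\in\mathcal G_0$ be given by \eqref{eq:symbol}. Choose independent
integers $q_1,\ldots,q_d$ such that each $n\in\Lambda$ equals
$q^\alpha=q_1^{\alpha_1}\cdots q_d^{\alpha_d}$ for some multi-index
$\alpha=\alpha(n)$. The polynomial
\[
\Phi(z)=c_1-\frac12+\sum_{n\in\Lambda}c_nz^{\alpha(n)}
\]
is a \emph{Bohr lift} of $\varphi$. The least possible $d$ is the \emph{complex
dimension} of $\varphi$. The least total degree of a lift in that many
variables is the \emph{degree} of $\varphi$. A lift attaining both minima is
called \emph{minimal}.
\end{defn}

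The real part of $\Phi$ is non-negative on $\TT^d$. We set
\[
Z=\{w\in\TT^d:\re\Phi(w)=0\}.
\]

\begin{defn}
For $w\in Z$, the \emph{boundary index} $J(\Phi,w)$ is the rank of the
(positive semi-definite) Hessian matrix of
$\theta\mapsto\re\Phi(w_1e^{i\theta_1},\ldots,w_de^{i\theta_d})$ at $\theta=0$.
\end{defn}

\begin{thm}[{\cite[Thm.~3]{BB17}}]\label{thm:main}
Let $\varphi\in\mathcal G_0$ be a Dirichlet polynomial with unrestricted range,
complex dimension $d\geq2$ and minimal Bohr lift $\Phi$. Each of the following
conditions implies that $\Cp$ is compact on $\HH$.
\begin{itemize}
\item[(a)] The degree of $\varphi$ is at most $2$.
\item[(b)] $J(\Phi,w)\geq2$ for every $w\in Z$.
\end{itemize}
The restrictions on dimension and degree are sharp.
\begin{itemize}
\item[(c)] No Dirichlet polynomial in $\mathcal G_0$ with unrestricted range
and complex dimension $1$ induces a compact operator.
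\item[(d)] For all $d\geq1$ and $k\geq3$, some Dirichlet polynomial in
$\mathcal G_0$ with unrestricted range, complex dimension $d$ and degree $k$
induces a non-compact operator.
\end{itemize}
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in
\cite{BB17}. It verifies a Carleson measure criterion of Queff\'elec and Seip
\cite{QS15} near each point of $Z$. This takes a lemma of Julia--Carath\'eodory
type, the parametrized Morse lemma and five separate cases. The hardest case
rests on an elimination among Taylor coefficients of order up to five, carried
out with computer algebra. Brevig and Perfekt \cite{BP21} later characterized
compactness for all of $\mathcal G_0$ by the decay of a mean counting function;
see also \cite{Ess26} on essential norms. To derive Theorem~\ref{thm:main} from
that characterization, one would still have to establish the decay.

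The proof given here uses none of these results, and needs no estimate of how
fast $\re\Phi$ vanishes. It concerns only the size of the compact set
\[
E=\{\lambda w:\lambda\in\TT,\ w\in Z\}.
\]
If $E$ has measure zero, then almost every slice $\lambda\mapsto\Phi(\lambda z)$
stays away from the imaginary axis, and $\Cp$ is compact by dominated
convergence. Under (b), the set $E$ is null because $Z$ has codimension at
least two. Under (a), it is null because it lies in the zero set of an explicit
non-zero trigonometric polynomial. Theorem~\ref{thm:separated} is obtained along
the way.

Several ingredients are borrowed. Applying Littlewood's subordination principle
in one variable and then averaging is the method by which boundedness is proved
in \cite{GH99}; see also \cite{BaB16,BP20}. Integration by slices is classical
\cite{Ru69}. Aleksandrov and Doubtsov \cite{AD20,Do20} used it to decompose
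Clark measures, and the application to composition operators on the ball in
\cite{AD20} is close in spirit to Lemma~\ref{lem:compact} below.
Lemma~\ref{lem:noncompact} is the usual reproducing kernel test, and the
examples in (d) are taken from the family constructed in \cite{BB17}.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} gives one test for compactness and one for
non-compactness.
\item Sections~\ref{sec:separated} and \ref{sec:main} apply them to
Theorem~\ref{thm:separated} and Theorem~\ref{thm:main}, respectively.
\item Section~\ref{sec:key} proves the algebraic lemma needed for part (a).
\item Section~\ref{sec:remarks} comments on the scope of the method.
\end{itemize}

\subsection*{Notation}
We write $\DD$ for the unit disc, $\TT$ for the unit circle and $\mm_d$ for the
Haar probability measure on $\TT^d$. Multi-indices have non-negative integer
entries. Norms of functions are taken in $\HH$ unless otherwise indicated.
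Trigonometric polynomials on $\TT^d$ are regarded as Laurent polynomials,
through $\overline{z_j}=z_j^{-1}$.

\section{Preliminaries}\label{sec:prelim}

In this section $\varphi\in\mathcal G_0$ is of the form \eqref{eq:symbol} and
$\Phi$ is any Bohr lift, so that
\[
\varphi(s)=\tfrac12+\Phi(q_1^{-s},\ldots,q_d^{-s}).
\]
By Kronecker's theorem, the points $(q_1^{-it},\ldots,q_d^{-it})$ with $t$ real
are dense in $\TT^d$. This is why $\re\Phi\geq0$ on $\TT^d$. In $\DD^d$, the
non-constant function $\re\Phi$ is the Poisson integral of its values on
$\TT^d$, and hence is strictly positive. The same two facts give
$\inf_{\CC_0}\re\varphi=1/2+\min_{\TT^d}\re\Phi$. Thus $\varphi$ has
unrestricted range if and only if $Z\neq\emptyset$.

Besides the Gordon--Hedenmalm theorem, we need Littlewood's subordination
principle \cite[Ch.~1]{Sh93}: if $\omega\colon\DD\to\DD$ is analytic and
$\omega(0)=0$, then $\|g\circ\omega\|_{H^2(\DD)}\leq\|g\|_{H^2(\DD)}$ for all
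$g\in H^2(\DD)$.

Let $f$ be a Dirichlet polynomial. The function $f(1/2+\Phi)$ is entire on
$\CC^d$, and its Taylor series gives the Dirichlet series of $\Cp f$:
\begin{equation}\label{eq:expansion}
f\big(\tfrac12+\Phi(z)\big)=\sum_\alpha b_\alpha z^\alpha,
\qquad
\Cp f(s)=\sum_\alpha b_\alpha(q^\alpha)^{-s}.
\end{equation}
The integers $q^\alpha$ are distinct, by independence.

\begin{lem}\label{lem:compact}
If $\mm_d(E)=0$, then $\Cp$ is compact.
\end{lem}

\begin{proof}
Let $f$ be a Dirichlet polynomial. By \eqref{eq:expansion}, Parseval's identity
and the rotation invariance of $\mm_d$,
\begin{equation}\label{eq:slices}
\|\Cp f\|^2=\int_{\TT^d}I_f\,d\mm_d,
\qquad\text{where}\quad
I_f(z)=\int_\TT\big|f\big(\tfrac12+\Phi(\lambda z)\big)\big|^2
\,d\mm_1(\lambda).
\end{equation}
We bound $I_f$ in two ways.

First, fix a conformal map $T$ of $\DD$ onto $\CC_{1/2}$ with $T(0)=c_1$, and
put $\psi(s)=T(2^{-s})$. Then $\psi\in\mathcal G_0$, so
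$C=\|\mathcal C_\psi\|^2$ is finite. For each $z\in\TT^d$, the function
$\omega(\lambda)=T^{-1}(1/2+\Phi(\lambda z))$ maps $\DD$ into itself and fixes
the origin. Therefore
\begin{equation}\label{eq:uniform}
I_f(z)=\|f\circ T\circ\omega\|_{H^2(\DD)}^2
\leq\|f\circ T\|_{H^2(\DD)}^2=\|\mathcal C_\psi f\|^2\leq C\|f\|^2.
\end{equation}

Second, put $\delta(z)=\min_{\lambda\in\TT}\re\Phi(\lambda z)$. This continuous
function is positive on $\TT^d\setminus E$. If the first $N$ coefficients of
$f$ vanish, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tail}
I_f(z)\leq\|f\|^2\sum_{n>N}n^{-1-2\delta(z)}.
\end{equation}

Let $S_N$ be the orthogonal projection onto the span of
$1,2^{-s},\ldots,N^{-s}$. Since Dirichlet polynomials are dense in $\HH$,
\eqref{eq:slices}--\eqref{eq:tail} show that
\[
\|\Cp-\Cp S_N\|^2\leq
\int_{\TT^d}\min\bigg\{C,\ \sum_{n>N}n^{-1-2\delta(z)}\bigg\}\,d\mm_d(z).
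\]
Outside the null set $E$, the integrand tends to $0$ as $N\to\infty$. By
dominated convergence, $\Cp$ is the norm limit of the finite rank operators
$\Cp S_N$.
\end{proof}

\begin{lem}\label{lem:noncompact}
If $\re\Phi(w,0,\ldots,0)=0$ for some $w\in\TT$, then $\Cp$ is not compact.
\end{lem}

\begin{proof}
For $0<r<1$, consider the unit vectors
\[
g_r(s)=\sqrt{1-r^2}\,\sum_{k=0}^\infty(r\overline w)^kq_1^{-ks}.
\]
Each coefficient tends to $0$ as $r\to1$, so $g_r\to0$ weakly. Applying
\eqref{eq:expansion} to $f(s)=n^{-s}$, we find that
\[
\langle\Cp(n^{-s}),g_r\rangle=\sqrt{1-r^2}\;n^{-1/2-\Phi(rw,0,\ldots,0)}.
\]
With $\varepsilon_r=\re\Phi(rw,0,\ldots,0)>0$, it follows that
\[
\|\Cp^*g_r\|^2=(1-r^2)\sum_{n=1}^\infty n^{-1-2\varepsilon_r}
\geq\frac{1-r^2}{2\varepsilon_r}.
\]
Now $\varepsilon_r$ is a polynomial in $r$ that vanishes at $r=1$, so
$\varepsilon_r=O(1-r)$. Hence $\|\Cp^*g_r\|$ does not tend to $0$, and neither
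$\Cp^*$ nor $\Cp$ is compact.
\end{proof}

\section{Proof of Theorem~\ref{thm:separated}}\label{sec:separated}

Use the lift $\Phi(z)=\sum_jP_j(z_j)-1/2$. If $w\in Z$, then each $w_j$
minimizes the non-constant trigonometric polynomial $\re P_j$ on $\TT$. So $Z$
is finite and $E$ is a finite union of circles. If $d\geq2$ or $Z=\emptyset$,
then $\Cp$ is compact by Lemma~\ref{lem:compact}. If $d=1$ and
$Z\neq\emptyset$, then it is not compact by Lemma~\ref{lem:noncompact}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We take the negative statements first. Part (c) is Lemma~\ref{lem:noncompact}
for $d=1$, and part (d) follows from the next lemma.

\begin{lem}\label{lem:examples}
Let $d\geq1$ and $k\geq3$, let $p_1,\ldots,p_d$ be distinct primes, and put
\[
\Phi(z)=(1-z_1)+\frac{(1-z_1)^2}{2d}\bigg(z_1^{k-2}+\sum_{j=2}^dz_j\bigg).
\]
Then $\varphi(s)=1/2+\Phi(p_1^{-s},\ldots,p_d^{-s})$ belongs to $\mathcal G_0$
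and has unrestricted range, complex dimension $d$ and degree $k$. The operator
$\Cp$ is not compact.
\end{lem}

\begin{proof}
On $\TT^d$, the first term of $\Phi$ has real part $|1-z_1|^2/2$, and the
second has modulus at most $|1-z_1|^2/2$. Thus $\re\Phi$ is non-negative on
$\TT^d$ and positive in $\DD^d$, which gives $\varphi\in\mathcal G_0$. Since
$\Phi$ vanishes whenever $z_1=1$, the range is unrestricted and
Lemma~\ref{lem:noncompact} shows that $\Cp$ is not compact.

Each of the monomials $z_1,\ldots,z_d$ has a non-zero coefficient in $\Phi$, so
$p_1,\ldots,p_d\in\Lambda$. These primes must then be among the integers $q_j$
of every Bohr lift. Hence the complex dimension is $d$, and $\Phi$ is the only
lift in $d$ variables, up to their order. Its degree is $k$.
\end{proof}

For the positive statements, Lemma~\ref{lem:compact} leaves us only to check
that $\mm_d(E)=0$.

\subsection*{The case $J\geq2$}
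Regard $u=\re\Phi$ as a function of the angles $\theta_1,\ldots,\theta_d$. Its
gradient vanishes on $Z$, since $u\geq0$. Fix $w\in Z$ and choose two linearly
independent rows of the Hessian of $u$ at $w$, with indices $j$ and $k$. By the
implicit function theorem, the equations
\[
\frac{\partial u}{\partial\theta_j}=\frac{\partial u}{\partial\theta_k}=0
\]
define a smooth manifold $M$ of dimension $d-2$ in a neighbourhood of $w$, and
$M$ contains all points of $Z$ in that neighbourhood. The set
$\{\lambda z:\lambda\in\TT,\ z\in M\}$ is a smooth image of the
$(d-1)$-dimensional manifold $\TT\times M$, so it is null in $\TT^d$. As $Z$ is
compact, finitely many such sets cover $E$. This proves (b). \qed

\subsection*{The case of degree at most $2$}
Here we use the following lemma, which is proved in the next section.

\begin{lem}\label{lem:key}
Let $\Phi$ be a polynomial of degree $1$ or $2$ with $\re\Phi\geq0$ on $\TT^d$.
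If $\mm_d(E)>0$, then $\Phi(z)=P(z^\gamma)$ for some polynomial $P$ in one
variable and some multi-index $\gamma\neq0$.
\end{lem}

If $\mm_d(E)$ were positive, then by Lemma~\ref{lem:key} every $n\in\Lambda$
would be a power of the single integer $q^\gamma$. The complex dimension of
$\varphi$ would be $1$, contrary to the hypothesis. This proves (a). \qed

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We have $\re\Phi(0)>0$. Neither the hypothesis nor the conclusion changes if we
add an imaginary constant to $\Phi$ or multiply it by a positive constant. We
may therefore assume that
\[
\Phi=1+L+Q,
\]
where $L$ is a linear form and $Q$ is a quadratic form. On $\TT^d$, define the
real trigonometric polynomials
\[
A=|L|^2-4|Q|^2\qquad\text{and}\qquad B=\re\big(L^2\overline Q\big)-|L|^2.
\]
Both are invariant under $z\mapsto\lambda z$ for $\lambda\in\TT$, and both
involve each variable only with exponents between $-2$ and $2$.

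\subsection*{Step 1}
We first show that
\begin{equation}\label{eq:cusp}
(4-3A)^3=(8+18A+27B)^2\qquad\text{on }\TT^d.
\end{equation}
Let $w\in Z$. The non-negative function
\[
t\longmapsto\re\Phi(e^{it}w)=1+\re\big(e^{it}L(w)+e^{2it}Q(w)\big)
\]
vanishes at $t=0$, and hence so does its derivative. In other words,
$\re(L+Q)=-1$ and $\im(L+2Q)=0$ at $w$. Writing $Q(w)=x+iy$, we obtain
$L(w)=-(1+x)-2iy$. At the point $w$ we then have
\[
|L|^2=(1+x)^2+4y^2\qquad\text{and}\qquad
\re\big(L^2\overline Q\big)=x(1+x)^2+4y^2.
\]
The variable $y$ thus cancels from both $A$ and $B$:
\[
A(w)=1+2x-3x^2,\qquad B(w)=x^3+x^2-x-1.
\]
Consequently,
\[
4-3A(w)=(3x-1)^2\qquad\text{and}\qquad 8+18A(w)+27B(w)=(3x-1)^3.
\]
So the two sides of \eqref{eq:cusp} agree on $Z$, and by invariance they agree
on $E$. A trigonometric polynomial which vanishes on a set of positive measure
is identically zero, and \eqref{eq:cusp} follows.

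\subsection*{Step 2}
We deduce that $A$ and $B$ are constant.

For a non-zero Laurent polynomial $F$, let $\deg_jF$ be the largest exponent of
$z_j$ in $F$. This degree is additive under products, because the Laurent
polynomials form an integral domain. If $F$ is real on $\TT^d$, then its set of
exponents is symmetric about the origin. In that case $\deg_jF\geq0$, with
equality only if $F$ does not depend on $z_j$.

Take $F=4-3A$ and $G=8+18A+27B$, so that $F^3=G^2$. Either $F=G=0$, or for
every $j$ we have
\[
3\deg_jF=2\deg_jG\qquad\text{and}\qquad 0\leq\deg_jG\leq2.
\]
In the second case $\deg_jG$ is divisible by $3$, so $\deg_jG=\deg_jF=0$. In
both cases $F$ and $G$ are constant, and hence so are $A$ and $B$.

\subsection*{Step 3}
It remains to read off the form of $\Phi$.

Suppose that $L=0$. Then $Q\overline Q=-A/4$ is a non-zero constant, so
$\deg_jQ=-\deg_j\overline Q$ for every $j$. This says that the largest and the
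smallest exponent of $z_j$ in $Q$ coincide. Hence $Q$ is a multiple of a
monomial, as required.

Suppose that $L\neq0$. After renumbering the variables, we can write
\[
L=az_1+L_0,\qquad Q=bz_1^2+Q_1z_1+Q_0,
\]
where $a\neq0$ and $b$ are constants, and the polynomials $L_0$, $Q_0$, $Q_1$
do not involve $z_1$. By Step~2, the coefficients of $z_1^2$ in $A$, of $z_1^2$
in $B$ and of $z_1$ in $A$ vanish identically. In this order, they give
\[
b\,\overline{Q_0}=0,\qquad
a^2\,\overline{Q_0}+b\,\overline{L_0}^{\,2}=0,\qquad
a\,\overline{L_0}=4b\,\overline{Q_1}+4Q_1\overline{Q_0}.
\]
We conclude that $Q_0=L_0=0$, from the first two equations if $b\neq0$ and from
the last two if $b=0$. Therefore
\[
B=\re\big(a^2\overline b+a^2\overline{Q_1}\,z_1\big)-|a|^2.
\]
The coefficient of $z_1$ here is $a^2\overline{Q_1}/2$, so $Q_1=0$ as well.
Thus $\Phi(z)=1+az_1+bz_1^2$, which completes the proof. \qed

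\begin{rem}
Identity \eqref{eq:cusp} expresses the vanishing of the discriminant of the
quartic
$Q\lambda^4+L\lambda^3+2\lambda^2+\overline L\lambda+\overline Q$. Up to
constant factors, $F$ and $G$ are its two classical invariants. This is the
origin of the combinations used in Step~1.
\end{rem}

\section{Remarks and Further Examples}\label{sec:remarks}

Lemma~\ref{lem:compact} takes no account of the order of contact. In
particular, it gives compactness whenever $d\geq2$ and $Z$ is finite. This
includes symbols covered by neither Theorem~\ref{thm:separated} nor
Theorem~\ref{thm:main}.

\begin{ex}
Let $P(z)=3-4z+z^2$, so that $\re P(e^{it})=2(1-\cos t)^2$, and let
\[
\varphi(s)=\tfrac12+P(2^{-s})+P(3^{-s})+P(6^{-s}).
\]
The minimal lift $\Phi(z)=P(z_1)+P(z_2)+P(z_1z_2)$ has degree $4$ and contains
mixed terms. The set $Z$ consists of the single point $(1,1)$, where the
boundary index is $0$. Since $E$ is one circle in $\TT^2$, the operator $\Cp$
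is compact.
\end{ex}

The local analysis in \cite{BB17} also yields power-type bounds for the measure
of Carleson squares, and such bounds are used there to estimate approximation
numbers. They are not part of Theorem~\ref{thm:main}, and the qualitative
argument above does not recover them.

\end{document}
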